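\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cs}{\mathcal S}
\newcommand{\ca}{\mathcal A}
\newcommand{\wt}{\widetilde}
\newcommand{\dee}{\partial}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Uniform bounds for the Leray transform]{Uniform bounds for the Leray transform: quasidisc sections and projective duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what controls the $L^2$-norm of the Leray transform $\bm L$ on a smooth strongly $\C$-convex hypersurface in $\C^n$, $n\ge2$. For arbitrary continuous weights, $\bm L$ is uniformly bounded exactly when the projective invariant $\beta$ stays away from $1$ and a Muckenhoupt-type area condition holds. This is a counterpart of David's theorem on the Cauchy integral. When $\beta$ is below a dimensional constant the area condition is automatic, so the projectively invariant norm of $\bm L$ has a universal bound. For surface measure we show that a bound on $\beta$ does not suffice once $\beta$ may be large. The proofs rest on a form of the Ahlfors--Weill theorem in several variables: a bound on $\beta$ makes every section by a complex line a quasidisc, and controls the hypersurface and its dual at all scales.
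\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

This article concerns the size of the Leray transform on a general strongly $\C$-convex hypersurface. Let $\Omega\subset\C^n$, $n\ge2$, be a bounded domain containing the origin, with $C^\infty$ boundary $\cs$ and defining function $\rho$. Write $z\cdot w=\sum z_jw_j$. For $v$ in the complex tangent space $H_p$ at $p\in\cs$, put
\[
\Lev(v)=\sum\rho_{z_j\bar z_l}v_j\bar v_l,\qquad Q(v)=\sum\rho_{z_jz_l}v_jv_l .
\]
We always assume that $\cs$ is \emph{strongly $\C$-convex}, that is, $|Q(v)|<\Lev(v)$ for $v\neq0$. The number
\[
\beta(\cs)=\max_{p\in\cs}\ \max_{0\ne v\in H_p}\frac{|Q(v)|}{\Lev(v)}<1
\]
is a projective invariant \cite{Bar16}. For $n=2$ it is the maximum of the function $\beta_\cs$ of \cite{BE21}.

Let $z(p)$ be the coordinate vector of $p$. The complex tangent hyperplane at $p$ is $\{z: z\cdot w(p)=1\}$, where $w=\dee\rho/(\dee\rho\cdot z)$. The Leray transform is
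\[
\bm Lf(z)=\int_\cs\frac{f(q)\,\sigma(q)}{(1-z\cdot w(q))^n},\qquad \sigma=\frac{\alpha\wedge(d\alpha)^{n-1}}{(2\pi i)^n},\qquad\alpha=w\cdot dz ,
\]
and we regard it as an operator on $\cs$ by taking boundary values. Put
\[
\Phi(p,q)=1-z(p)\cdot w(q),\quad d=|\Phi|,\quad B(p,r)=\{q:d(p,q)<r\},\quad m=|\sigma|.
\]
Let $\mu$ be a measure on $\cs$ with continuous positive density, and let $\mu^\dagger=(dm/d\mu)^2\mu$. The pairing $\int fg\,\sigma$ makes $L^2(\mu^\dagger)$ the dual of $L^2(\mu)$. For $z_0\in\Omega$ and $w_0$ in the dual domain $\Omega^*=\{w:z\cdot w\ne1\text{ for all }z\in\overline\Omega\}$, set
\begin{equation}\label{E:A}
\ca(z_0,w_0)=|1-z_0\cdot w_0|^n\,\big\|(1-z\cdot w_0)^{-n}\big\|_{L^2(\mu)}\big\|(1-z_0\cdot w)^{-n}\big\|_{L^2(\mu^\dagger)} .
\end{equation}
This is the loss in the Cauchy--Schwarz inequality for the pairing of two Leray kernels.

A \emph{chart} is a projective coordinate system in which $\Omega$ is bounded and contains the origin. Measures are moved between charts by the rule in Section \ref{SS:Charts}. With $\mathbb B$ the unit ball, a chart is \emph{normal} if $R_0^{-1}\mathbb B\subset\Omega\subset R_0\mathbb B$, where $R_0$ is the constant of Theorem \ref{T:Geometry} below. Our first result characterizes uniform boundedness.

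\begin{theorem}\label{T:Main}
The following conditions are equivalent, in the sense that the constants in each can be bounded in terms of $n$ and the constants in any other.
\begin{enumerate}
\item[(i)] $\|\bm L\|_{L^2(\mu)}\le M_1$.
\item[(ii)] $\sup_{z_0\in\Omega}\inf_{w_0\in\Omega^*}\ca(z_0,w_0)\le M_2$.
\item[(iii)] $\beta(\cs)\le k<1$, and in a normal chart
\[
\mu(B(p,r))\,\mu^\dagger(B(p,r))\le M_3\,r^{2n}\qquad(p\in\cs,\ r>0).
\]
\end{enumerate}
\end{theorem}

For a fixed $\cs$ the norm is finite, so the content is the uniformity. No bound on the curvatures of $\cs$ is assumed beyond the ratio $\beta$, and $\Omega$ need not be convex. When $\beta$ is small, it controls the norm by itself.

\begin{theorem}\label{T:Small}
There are $k_n>0$ and $C_n$ such that $\beta(\cs)\le k_n$ implies $\|\bm L\|_{L^2(\mu)}\le C_n$, where $\mu$ is Fefferman's measure or Barrett's preferred measure. If also $R^{-1}\mathbb B\subset\Omega\subset R\mathbb B$, the norm for surface measure is bounded in terms of $n$ and $R$.
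\end{theorem}

For surface measure there is a real threshold.

\begin{theorem}\label{T:Large}
For each $n\ge2$ there is $k<1$ with the following property. For every $\varepsilon>0$ there are domains with $\beta(\cs)\le k$ and $(1-\varepsilon)\mathbb B\subset\Omega\subset(1+\varepsilon)\mathbb B$ for which the area of $\cs$, and the norm of $\bm L$ for surface measure, are arbitrarily large.
\end{theorem}

Theorems \ref{T:Main} and \ref{T:Small} depend on the following local-to-global result.

\begin{theorem}\label{T:Geometry}
Let $\beta(\cs)\le k<1$. There are $R_0\ge2$, $C$ and $\delta>0$, depending only on $n$ and $k$, such that:
\begin{enumerate}
\item[(a)] the boundary of every nonempty section of $\Omega$ by a complex line admits a $\frac{1+k}{1-k}$-quasiconformal reflection;
\item[(b)] every point of $\Omega$ is the origin of a normal chart;
\item[(c)] in every normal chart, $|z(p)-z(q)|+|w(p)-w(q)|\le C\,d(p,q)^\delta$.
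\end{enumerate}
\end{theorem}

Barrett \cite{Bar16} proved that for the preferred measure $\|\bm L\|^{-1}$ is the efficiency of the pairing between the invariant Hardy spaces of $\cs$ and its dual. Theorem \ref{T:Main} thus reduces uniform efficiency to a test on kernels, and Theorem \ref{T:Small} to a local condition. Exact norm and spectral formulas have been found in the presence of symmetry: by Barrett and Lanzani \cite{BL09} on Reinhardt domains, and by Barrett and Edholm \cite{BE20,BE21} and Edholm and Shelah \cite{ES24} on unbounded models. These results suggest a quantitative relation between $\bm L$ and $\beta$. The conjecture in \cite{BE21} makes this precise for the essential norm. Our subject is the norm itself, to which all scales contribute.

Lanzani and Stein \cite{LS14} proved boundedness on strongly $\C$-linearly convex $C^{1,1}$ boundaries, with constants that depend on the $C^{1,1}$ data and the strength of the convexity. We follow them in treating $\bm L$ as a singular integral for the quasi-distance $d$. What is new is that the required geometry follows from $\beta(\cs)\le k$ alone.

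In the plane, Calder\'on \cite{Cal77} treated curves of small Lipschitz constant, and David \cite{Dav84} showed that the Cauchy integral is bounded exactly on Ahlfors-regular curves. There is no invariant $\beta$ there, so Theorem \ref{T:Small} has no literal planar analogue.

Theorem \ref{T:Geometry}(a) extends the Ahlfors--Weill theorem \cite{AW62}. If $f$ is univalent near the closed unit disc, the domain $\{(z_1,f(\zeta)):|z_1|^2<(1-|\zeta|^2)|f'(\zeta)|\}$ has $\beta=\frac12\max(1-|\zeta|^2)^2|Sf(\zeta)|$, where $Sf$ is the Schwarzian derivative. Its section $z_1=0$ is the image of $f$. In particular, under the hypothesis of Theorem \ref{T:Small} the sections need not be uniformly rectifiable. Earlier restrictions on sections of $\C$-convex sets are due to Znamenskii and Znamenskaya \cite{ZZ96}, and Znamenskii \cite{Zna95} constructed a $\C$-convex domain with nonrectifiable boundary. The point of Theorem \ref{T:Large} is that the area blows up with $\beta$ bounded away from $1$.

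We have not decided whether the first assertion of Theorem \ref{T:Small} holds for every $k<1$. By Theorem \ref{T:Main}, this is now a question about areas.

Section \ref{S:Prelim} contains background. Theorem \ref{T:Geometry} is proved in Section \ref{S:Discs} by varying Lempert's extremal discs, and Section \ref{S:Scales} derives kernel estimates from it. Sections \ref{S:Norm} and \ref{S:Small} prove Theorems \ref{T:Main} and \ref{T:Small}. The construction for Theorem \ref{T:Large} is in the Appendix.

\section{Background and preliminaries}\label{S:Prelim}

\subsection{$\C$-convexity and the dual hypersurface}
We use the following standard facts; see \cite[\S2.5]{APS} and \cite[\S\S5--6]{Bar16}. A complex line that meets $\Omega$ is transverse to $\cs$ and cuts $\Omega$ in a Jordan domain. The complex tangent hyperplane at $p$ meets $\overline\Omega$ only at $p$. Each point outside $\Omega$ lies on a complex hyperplane that misses $\Omega$. The domain $\Omega^*$ is bounded and strongly $\C$-convex, $w$ is a diffeomorphism of $\cs$ onto its boundary $\cs^*$, and $\Omega^{**}=\Omega$, with the roles of $z$ and $w$ exchanged.

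Let $\Sigma_k$ be the closed sector $|\arg|\le\arcsin k$. Then $\beta(\cs)\le k$ if and only if $\Lev+Q$ takes its values on each $H_p$ in $\Sigma_k$. On $H_p$ we have $dz\cdot dw=(\Lev+Q)/(\dee\rho\cdot z)$, and the left side is symmetric in $z$ and $w$. Hence $\beta(\cs^*)=\beta(\cs)$. Sections by complex affine planes clearly inherit the bound $\beta\le k$.

\subsection{The Leray transform}
Leray's formula says that $\bm Lf=f$ when $f$ is holomorphic near $\overline\Omega$. For smooth $f$ the boundary values are
\begin{equation}\label{E:Boundary}
\bm Lf(p)=f(p)+\int_\cs\frac{f(q)-f(p)}{\Phi(p,q)^n}\,\sigma(q),
\end{equation}
and $\bm L$ extends boundedly to $L^2(\mu)$; see \cite{LS14}.

\subsection{Charts and transformation laws}\label{SS:Charts}
Consider a second chart, marked by tildes, with origin $z_0\in\Omega$ and hyperplane at infinity $\{z\cdot w_0=1\}$, $w_0\in\Omega^*$. Put
\[
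\lambda=1-z\cdot w_0,\qquad\lambda^*=1-z_0\cdot w,\qquad\kappa=1-z_0\cdot w_0 .
\]
Invariance of the cross ratio of two points and two hyperplanes gives the first formula below. Differentiating it at $p=q$ gives the others:
\begin{equation}\label{E:Law}
\wt\Phi(p,q)=\frac{\kappa\,\Phi(p,q)}{\lambda(p)\lambda^*(q)},\qquad\wt\alpha=\frac{\kappa\,\alpha}{\lambda\lambda^*},\qquad\wt\sigma=\frac{\kappa^n\sigma}{(\lambda\lambda^*)^n}.
\end{equation}
We set $\wt\mu=|\lambda|^{-2n}\mu$. Up to constant factors, Fefferman's measure and the preferred measure transform in this way \cite{Bar16}. The isometry $f\mapsto\lambda^nf$ intertwines the two Leray transforms, and
\begin{equation}\label{E:Mass}
\ca(z_0,w_0)^2=\wt\mu(\cs)\,\wt\mu^\dagger(\cs).
\end{equation}
So conditions (i) and (ii) do not depend on the chart. Leray's formula gives
\begin{equation}\label{E:Reproduce}
\int\frac{\sigma}{\lambda^n}=\int\frac{\sigma}{\lambda^{*n}}=1,\qquad\int\frac{\sigma}{\lambda^{j}\lambda^{*n}}=\kappa^{-j}\quad(j\ge1).
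\end{equation}

\begin{remark}\label{R:Origin}
Suppose that two charts have the same origin and that $R^{-1}\mathbb B\subset\Omega\subset R\mathbb B$ in both. Then $\wt z=gz/\lambda$ with $g$ linear, and $g^{\pm1}$ are bounded by Cauchy's estimates. Hence $|\lambda|$ is bounded above and below on $\cs$ in terms of $R$, while $\lambda^*=\kappa=1$. $\lozenge$
\end{remark}

\subsection{Notation}
Unless stated otherwise, $\beta(\cs)\le k<1$, and $c$, $C$ and the constants in $\lesssim$ and $\approx$ depend only on $n$ and $k$. The unit disc is $\Delta$.

\section{Extremal discs and quasidisc sections}\label{S:Discs}

\subsection{Variations of extremal discs}
Let $I_z$ be the Kobayashi indicatrix at $z\in\Omega$. Its closure is the set of derivatives $\varphi'(0)$ of holomorphic maps $\varphi:\Delta\to\Omega$ with $\varphi(0)=z$. We need these results of Lempert \cite{Lem81,Lem84,Lem86}; see also \cite{KW13,HW22}.
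\begin{enumerate}
\item[(L1)] $I_z$ is a circular domain with smooth boundary, varying smoothly with $z$. For $v\in\dee I_z$ there is exactly one such $\varphi=\varphi_{z,v}$ with $\varphi'(0)=v$, called an \emph{extremal disc}. It is smooth on $\overline\Delta$ and maps $\dee\Delta$ into $\cs$. It has a holomorphic \emph{dual map} $\varphi^*$, smooth on $\overline\Delta$, such that
\[
\varphi^*\cdot\varphi'=1,\qquad\varphi^*=\zeta\,\varpi\,\dee\rho(\varphi)\ \text{ on }\dee\Delta,\quad\varpi>0 .
\]
Both maps depend smoothly on $(z,v)$.
\item[(L2)] For $z'\in\Omega$, the function $\varphi^*\cdot(z'-\varphi)$ has exactly one zero $P(z')$ in $\Delta$, counting multiplicity, and $P$ is holomorphic.
\item[(L3)] For $0<t\le1$, the map $v\mapsto\varphi_{z,v}(t)$ is a diffeomorphism of $\dee I_z$ onto the boundary of the Kobayashi ball with center $z$ and radius $\operatorname{artanh}t$. For $t=1$ this ball is $\Omega$.
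\end{enumerate}
The next lemma is a quantitative form of a positivity argument that underlies Lempert's theory.

\begin{lemma}\label{L:Jacobi}
Let a dot denote the derivative along a smooth real one-parameter family of extremal discs, and suppose that $\varphi^*(0)\cdot\dot\varphi(0)=0$. Then $\zeta^{-1}\varphi^*\cdot\dot\varphi$ is an imaginary constant $i\theta$. Put
\[
J=\dot\varphi-i\theta\zeta\varphi',\qquad J^*=\dot\varphi^*+i\theta\varphi^*-i\theta\zeta(\varphi^*)' .
\]
If $J(0)\cdot J^*(0)=0$ and $J\not\equiv0$, then $G=\zeta^{-1}J\cdot J^*$ maps $\overline\Delta$ into $\Sigma_k$ and has no zero in $\Delta$.
\end{lemma}

\begin{proof}
The function $\zeta^{-1}\varphi^*\cdot\dot\varphi$ is holomorphic. It is imaginary on $\dee\Delta$ because $\dot\varphi$ is tangent to $\cs$ there, so it is constant. The maps $J$ and $J^*$ are the variations of the rotated family $\varphi_t(e^{-i\theta t}\zeta)$ and of its dual maps, and $\varphi^*\cdot J=0$. Thus $J$ is complex tangential on $\dee\Delta$. Differentiating the boundary relation in (L1) gives $G=\varpi\,(\Lev+Q)(J)$ on $\dee\Delta$. Now $G$ is holomorphic, $\Sigma_k$ is convex, and $\re G>0$ at the points of $\dee\Delta$ where $J\neq0$. The Poisson formula completes the proof.
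\end{proof}

\begin{proposition}\label{P:Deform}
Each $I_z$ is strongly convex, with outer normal covector $\varphi^*_{z,v}(0)$ at $v$. Moreover $\Omega$ is joined to $\mathbb B$ by a family of strongly $\C$-convex domains with $\beta\le k$, whose boundaries vary continuously in $C^\infty$. If $(1-\varepsilon)\mathbb B\subset\Omega\subset(1+\varepsilon)\mathbb B$, the same holds along the family.
\end{proposition}

\begin{proof}
Take $z=0$. For $0<t\le1$ let $\Omega_t$ be the Kobayashi ball in (L3), dilated by $1/t$, and let $\Omega_0=I_0$. The boundary of $\Omega_t$ is parametrized by $v\mapsto\varphi_{0,v}(t)/t$, which is smooth up to $t=0$.

Apply Lemma \ref{L:Jacobi} to variations of $v$, for which $J(0)=0$. The tangent vector $X=\dot\varphi(t)/t$ satisfies $\varphi^*(t)\cdot X=i\theta$. Since $\varphi^*\cdot\varphi'=1$, it follows that $\varphi^*(t)$ is a positive multiple of $\dee\rho_t$, where $\rho_t$ defines $\Omega_t$. Also $X$ is complex tangential exactly when $\theta=0$. In that case $G(t)=X\cdot\dot\varphi^*(t)$ is a positive multiple of $(\Lev+Q)(X)$, computed for $\rho_t$. So $\Omega_t$ is strongly $\C$-convex with $\beta\le k$.

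Let $\varrho$ be the square of the Minkowski function of $I_0$. Differentiating $z\cdot\dee\varrho=\varrho$ shows that the radial direction lies in the kernel of $Q_\varrho$ and is $\Lev_\varrho$-orthogonal to $\ker\dee\varrho$. Hence $|Q_\varrho|\le k\Lev_\varrho$ on all vectors, and $I_0$ is strongly convex. The inequality persists for $(1-t)\varrho+t|z|^2$, whose sublevel sets join $I_0$ to $\mathbb B$. The last assertion follows from the monotonicity of the Kobayashi distance.
\end{proof}

\subsection{A quasiconformal reflection}
In this subsection $n=2$. Let $D=\{y:(0,y)\in\Omega\}$ be nonempty, and define
\[
R(y)=\max\{|v_1|:v\in\overline{I}_{(0,y)}\},\qquad y\in D .
\]

\begin{proposition}\label{P:Reflection}
There is an orientation-reversing diffeomorphism $\gamma$ of $D$ onto $\C\mathbb P^1\setminus\overline D$, extending continuously by the identity on $\dee D$, such that
\[
|\gamma_y|\le k|\gamma_{\bar y}|,\qquad|\nabla\log R(y)|=|\gamma(y)-y|^{-1}.
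\]
Moreover $R(y)\to0$ as $y\to\dee D$.
\end{proposition}

\begin{proof}
Let $\varphi_y$ be the extremal disc through $(0,y)$ with $\varphi_1'(0)=R(y)$. By strong convexity of the indicatrix it is unique and depends smoothly on $y$, and $\varphi^*(0)=(1/R,0)$. Put $\xi(y)=(\varphi_2^*)'(0)$ and $\gamma=y+1/\xi$.

Move $y$ with velocity $h\ne0$. Then $\dot\varphi(0)=(0,h)$, so Lemma \ref{L:Jacobi} applies. Evaluating $\zeta^{-1}\varphi^*\cdot\dot\varphi$ at $0$ gives
\[
\xi h+\dot R/R=i\theta .
\]
Taking real parts shows that $|\nabla\log R|=|\xi|$. The same identity gives
\[
J(0)=(0,h),\quad J^*(0)=(\xi h/R,0),\quad J_1'(0)=-\xi hR,\quad (J_2^*)'(0)=\dot\xi .
\]
Therefore $J(0)\cdot J^*(0)=0$, and
\[
G(0)=-\xi^2h^2+h\dot\xi=|h|^2\xi_{\bar y}+h^2(\xi_y-\xi^2).
\]
This lies in $\Sigma_k\setminus\{0\}$ for every $h\ne0$. Hence $\xi_{\bar y}\ne0$ and $|\xi_y-\xi^2|\le k|\xi_{\bar y}|$. Since $\gamma_y=-(\xi_y-\xi^2)/\xi^2$ and $\gamma_{\bar y}=-\xi_{\bar y}/\xi^2$, the map $\gamma$ is an orientation-reversing local diffeomorphism with the stated dilatation. At zeros of $\xi$ one uses the coordinate $1/\gamma$.

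Let $P$ be the function (L2) associated with $\varphi_y$, and let $y'\in D$. Then $P(0,y')=0$. This zero is simple, so $1-\xi(y)(y'-y)\ne0$, which says that $\gamma(y)\notin D$. Implicit differentiation gives
\[
dP(0,y')=\frac{dz_1}{R(y)\big(1-\xi(y)(y'-y)\big)} .
\]
Schwarz's lemma for $P\circ\varphi_{y'}$ now yields
\begin{equation}\label{E:Schwarz}
R(y')\le R(y)\,|1-\xi(y)(y'-y)| .
\end{equation}

Let $y\to y_0\in\dee D$. By Hurwitz's theorem, any limit of the discs $\varphi_y$ lies in the complex tangent line at $(0,y_0)$, and so is constant. Thus $R(y)\to0$. Fixing $y'$ in \eqref{E:Schwarz}, we get $\xi(y)\to\infty$, that is, $\gamma(y)\to y_0$. So $\gamma$ is a proper local diffeomorphism of $D$ into the simply connected domain $\C\mathbb P^1\setminus\overline D$. It is therefore a diffeomorphism onto that domain.
\end{proof}

\subsection{Proof of Theorem \ref{T:Geometry}}
For (a), apply Proposition \ref{P:Reflection} in a complex plane containing the line, and join $\gamma$ to its inverse across the smooth curve $\dee D$.

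We use four standard properties of a bounded Jordan domain $D$ with a $K$-quasiconformal reflection $\gamma$; see \cite{GH12}. The constants depend on $K$, and in (Q3) also on $R_0$.
\begin{enumerate}
\item[(Q1)] $D$ contains a disc of radius $c\diam D$.
\item[(Q2)] The diameter of a hyperbolic geodesic of $D$ is at most $C$ times the distance between its endpoints.
\item[(Q3)] If $R_0^{-1}\Delta\subset D\subset R_0\Delta$, then $|\gamma(y)-y|\le C\dist(y,\dee D)$ whenever $\dist(y,\dee D)\le c$.
\item[(Q4)] As $K\to1$, $D$ lies between two concentric discs whose ratio of radii tends to $1$.
\end{enumerate}

\emph{Proof of (b).} Translate the given point to the origin. Choose $e_0,\dots,e_n\in\Omega^*$ so that $|\det(e_1-e_0,\dots,e_n-e_0)|$ is at least half its supremum. By Cramer's rule, every point of $\Omega^*$ is a complex affine combination of the $e_j$ with coefficients of modulus at most $2$.

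Put $a_0=e_0$. Given $a_{j-1}$, let $D_j$ be the section of $\Omega^*$ by a line through $a_{j-1}$ and $e_j$. Let $a_j$ be the center of a disc in $D_j$ provided by (a) and (Q1). If an affine function $h$ has no zero on $\Omega^*$, it has none on this disc, so $\sup_{D_j}|h|\lesssim|h(a_j)|$. By induction,
\begin{equation}\label{E:Center}
\max_j|h(e_j)|\lesssim|h(a_n)| .
\end{equation}
The affine changes of the variable $w$ are exactly the changes of chart that keep the origin. Use one to make $a_n=0$ and to make the $e_j-e_0$ the standard basis. Then $\Omega^*\subset C\mathbb B$, so $C^{-1}\mathbb B\subset\Omega$. For $z\in\Omega$, applying \eqref{E:Center} to $h=1-z\cdot w$ gives $|z_j|=|h(e_j)-h(e_0)|\lesssim1$. This proves (b).

\emph{Proof of (c).} First consider the setting of Proposition \ref{P:Reflection}, with $\Omega\subset R_0\mathbb B$ and $R_0^{-1}\Delta\subset D$. We claim that
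\begin{equation}\label{E:Decay}
R(y)\lesssim\dist(y,\dee D)^{\delta_0},\qquad\delta_0=\delta_0(n,k)>0 .
\end{equation}
Let $d_0=\dist(y,\dee D)$ be small, and follow the gradient of $\log R$ from $y$ at unit speed. The path stays in a compact subset of $D$ because $R$ increases along it. At time $t$ its distance to $\dee D$ is at most $d_0+t$. By (Q3), the derivative of $\log R$ along the path is at least $\delta_0/(d_0+t)$ as long as $d_0+t\le c$. Since $R\le R_0$, integration gives \eqref{E:Decay}.

Now let $p\ne q$ in a normal chart. Put $s=|z(p)-z(q)|$, $v=(z(p)-z(q))/s$ and $t=d(p,q)$. The affine function $h=1-z\cdot w(q)$ vanishes at $z(q)$ and has slope $t/s$ in the direction $v$. We may assume that $t/s$ is small, for otherwise $s\lesssim t$. By (a) and (Q1), $\Omega$ contains a disc $e+cs\Delta v$ on the line through $z(p)$ and $z(q)$. Its center satisfies $|h(e)|\lesssim t/s$.

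Thus $e\cdot w(q)$ is close to $1$, while $v\cdot w(q)$ is close to $0$ and $|w(q)|\le R_0$. It follows that $\dist(v,\C e)\gtrsim1$. Intersect $\Omega$ with the span of $e$ and $v$, and choose unitary coordinates there in which $e=(0,y)$. The disc shows that $R(y)\gtrsim s$. The point $e/(e\cdot w(q))$ lies outside $\Omega$, so $\dist(y,\dee D)\lesssim t/s$. By \eqref{E:Decay}, $s\lesssim(t/s)^{\delta_0}$, which gives $s\lesssim t^\delta$.

The chart is also normal for $\Omega^*$. Applying the same estimate to $\Omega^*$, with $p$ and $q$ exchanged, bounds $|w(p)-w(q)|$. \qed

\section{Geometry at all scales}\label{S:Scales}

In a normal chart we now have
\[
d(p,q)\lesssim|z(p)-z(q)|\lesssim d(p,q)^\delta .
\]
Call two points \emph{far apart} if these quantities are $\gtrsim1$. Given any three points of $\cs$, some point is far from all of them. Indeed, $\cs$ meets the rays through $\pm(1,0,\dots,0)$ and $\pm(0,\dots,0,1)$ in four points at mutual distances greater than $1/R_0$.

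\begin{lemma}\label{L:Three}
For distinct $p_1,p_2,p_3\in\cs$ there is $z_0\in\Omega$ such that the three points are far apart in every normal chart with origin $z_0$.
\end{lemma}

\begin{proof}
In the section by the line through $p_1$ and $p_3$, let $\Gamma$ be the hyperbolic geodesic joining these points. In a normal chart with origin on $\Gamma$ we have $\diam\Gamma\ge1/R_0$, so $p_1$ and $p_3$ are far apart by (Q2). The cross ratio
\[
F(z_0)=\frac{d(p_1,p_2)\,|1-z_0\cdot w(p_3)|}{d(p_1,p_3)\,|1-z_0\cdot w(p_2)|}
\]
is independent of the chart and continuous on $\overline\Gamma$. It equals $1$ at $p_1$ and $0$ at $p_3$. Choose $z_0\in\Gamma$ with $F(z_0)=c_0$, a small constant. In a normal chart with origin $z_0$ we get $d(p_1,p_2)\approx c_0$. If $c_0$ is small enough, then $|z(p_1)-z(p_2)|\le\frac12|z(p_1)-z(p_3)|$, so $p_2$ is also far from $p_3$.
\end{proof}

\begin{proposition}\label{P:Scales}
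Fix a normal chart. Then $d(p,q)\approx d(q,p)$ and $d(p,q)\lesssim d(p,x)+d(x,q)$. For $p\in\cs$ and $0<r\lesssim1$ there is $z_0\in\Omega$ such that every normal chart with origin $z_0$ satisfies
\begin{equation}\label{E:Adapted}
|\lambda(x)|\approx|\lambda^*(x)|\approx r+d(p,x),\qquad|\kappa|\approx r .
\end{equation}
\end{proposition}

We call such a chart \emph{adapted to} $(p,r)$.

\begin{proof}
Let $p\ne q$, let $o$ be far from both, and take the chart of Lemma \ref{L:Three} for $p,q,o$. By \eqref{E:Law}, the ratio
\[
\frac{d(p,q)\,d(q,o)\,d(o,p)}{d(q,p)\,d(o,q)\,d(p,o)}
\]
is the same in both charts. It is therefore $\approx1$, which gives $d(p,q)\approx d(q,p)$.

Put $r=d(p,q)$. Applying \eqref{E:Law} to the pairs formed from $p,q,o$ gives
\[
|\lambda(p)|\approx|\lambda(q)|\approx\frac{|\kappa|}{|\lambda^*(o)|},\quad|\lambda^*(p)|\approx|\lambda^*(q)|\approx\frac{|\kappa|}{|\lambda(o)|},\quad|\kappa|\approx r|\lambda(o)\lambda^*(o)| .
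\]
For every $x$ we have $\wt d(x,p)+\wt d(x,q)\approx1$, and hence
\[
|\lambda(x)|\approx|\lambda(o)|\,\big(d(x,p)+d(x,q)\big).
\]
Since $\lambda=1$ at the origin, $1\le\max_\cs|\lambda|\lesssim1$. Thus $|\lambda(o)|\approx1$. The same reasoning applies to $\lambda^*$, so $|\kappa|\approx r$.

Next, $\wt d(x,o)\lesssim1$ gives $|\lambda(x)|\gtrsim r\,d(x,o)$. Each $x$ is far from $o$ or from $p$, and in either case $d(x,p)+d(x,q)\gtrsim r$. This is the quasi-triangle inequality, and \eqref{E:Adapted} follows. Every small $r$ has the form $d(p,q)$, because $\cs$ is connected. For $r\approx1$ take $z_0=0$ and use Remark \ref{R:Origin}.
\end{proof}

\begin{lemma}\label{L:Kernel}
For a chart adapted to $(p,r)$ the following hold.
\begin{enumerate}
\item[(a)] $|r/\lambda(x)-r/\lambda(y)|\lesssim(d(x,y)/r)^\delta$ for all $x,y\in\cs$.
\item[(b)] There is a constant $\gamma_0$ with $|\gamma_0|\approx1$ such that $\Phi(p,y)/\lambda^*(y)=\gamma_0+O\big((r/d(p,y))^\delta\big)$ when $d(p,y)\ge r$.
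\end{enumerate}
In addition, if $d(x,x')\le c\,d(x,y)$, then
\begin{equation}\label{E:Holder}
\left|\frac{\Phi(x',y)}{\Phi(x,y)}-1\right|\lesssim\left(\frac{d(x,x')}{d(x,y)}\right)^\delta .
\end{equation}
The dual statements, with $\lambda$ and $\lambda^*$ exchanged and the arguments of $\Phi$ exchanged, also hold.
\end{lemma}

\begin{proof}
The function $r/\lambda$ is affine in $\wt z$ and bounded on $\cs$, hence on $\Omega$. So its gradient in $\wt z$ is bounded. Since $\wt d\lesssim d/r$, Theorem \ref{T:Geometry}(c) gives (a).

For (b), take $o$ far from $p$. We have $\Phi(p,y)/\lambda^*(y)=\lambda(p)\wt\Phi(p,y)/\kappa$ and
\[
|\wt\Phi(p,y)-\wt\Phi(p,o)|\lesssim\wt d(y,o)^\delta\lesssim(r/d(p,y))^\delta .
\]
So we may take $\gamma_0=\Phi(p,o)/\lambda^*(o)$.

For \eqref{E:Holder}, use a chart adapted to $(x,d(x,y))$. The quotient on the left equals $\lambda(x')\wt\Phi(x',y)/\big(\lambda(x)\wt\Phi(x,y)\big)$, and $\wt d(x,y)\approx1$. Now apply (a) and Theorem \ref{T:Geometry}(c). The dual statements follow by considering $\Omega^*$.
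\end{proof}

\section{The norm of the Leray transform}\label{S:Norm}

\subsection{The local model}\label{SS:Model}
After a complex affine change of coordinates, $\cs$ is given near any one of its points by
\begin{gather*}
\im z_n=\psi(z')+O(|z'|^3+|s||z'|+s^2),\\
\psi(z')=\sum_{j<n}\big((1+\beta_j)x_j^2+(1-\beta_j)y_j^2\big).
\end{gather*}
Here $z_j=x_j+iy_j$, $s=\re z_n$, and $\beta_1\ge\beta_j\ge0$. The number $\beta_1$ is the maximum of $|Q|/\Lev$ at the point.

Dilate by $(z',z_n)\mapsto(z'/t,z_n/t^2)$ and let $t\to0$. Locally, $\cs$ converges in $C^2$ to the graph of $\psi$, and a constant multiple of $\mu$ converges uniformly to Lebesgue measure in $(x,y,s)$. Away from the diagonal, the Leray kernel converges locally uniformly to a dimensional constant times $\Psi^{-n}$, where
\[
\Psi=\psi(z'-\hat z')+i(\hat s-s)+2i\sum_{j<n}\big[(1+\beta_j)\hat x_j(\hat y_j-y_j)-(1-\beta_j)\hat y_j(\hat x_j-x_j)\big].
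\]
Hats mark the variable of integration. These limits are the models of \cite{BE20} when $n=2$.

\begin{lemma}\label{L:Local}
Both $\|\bm L\|_{L^2(\mu)}$ and $\sup_{z_0}\inf_{w_0}\ca(z_0,w_0)$ are at least $c_n(1-\beta(\cs))^{-1/4}$.
\end{lemma}

\begin{proof}
Work at a point where $\beta_1=\beta(\cs)$, and put $\epsilon=1-\beta_1$. With $c=c(n)$ small, let
\[
E=\{|x_1-1|<c,\ |y_1|<c\epsilon^{-1/2}\},\qquad F=\{|\hat x_1|<c\epsilon^{1/2},\ |\hat y_1|<c\epsilon^{-1/2}\},
\]
with all remaining coordinates less than $c$ in modulus. On $E\times F$ we have $\Psi=1+\beta_1+O(c)$. Testing on the indicator of $F$ and letting $t\to0$ gives $\|\bm L\|^2\gtrsim|E||F|\approx\epsilon^{-1/2}$.

Let $h$ be an affine function defining the hyperplane $w_0$. Then $\ca(z_0,w_0)^2$ is the product of $\int|h(z_0)/h|^{2n}d\mu$ and the squared norm of the functional $f\mapsto\bm Lf(z_0)$. Take $z_0=(0,i)$ in the dilated coordinates. The function $h$ has no zero in a ball of fixed radius about $z_0$. So $|h|\lesssim|h(z_0)|$ on a unit piece of $\cs$, and the first factor is $\gtrsim1$ for every $w_0$. The kernel at $z_0$ converges to a constant times
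\[
\Big(1+\psi(\hat z')+i\hat s+4i\sum\beta_j\hat x_j\hat y_j\Big)^{-n}.
\]
This is $\gtrsim1$ in modulus on a bounded set of measure $\approx\epsilon^{-1/2}$. So the second factor is $\gtrsim\epsilon^{-1/2}$ for small $t$.
\end{proof}

\subsection{Sufficiency of the area condition}
We use Christ's local $T(b)$ theorem \cite[Theorem 10]{Chr90} in the following form. Let $d$ be comparable to a quasi-metric, with $m(B(p,r))\approx r^n$ for $r$ up to the diameter. Let $T$ have a bounded kernel $K$ with $|K|\lesssim d^{-n}$ and
\[
|K(x',y)-K(x,y)|+|K(y,x')-K(y,x)|\lesssim\frac{d(x,x')^\delta}{d(x,y)^{n+\delta}}\quad\text{when }d(x,x')\le c\,d(x,y).
\]
Suppose that each ball $B$ supports a function $b_B$ with
\[
\|b_B\|_\infty+\|Tb_B\|_\infty+\|T^tb_B\|_\infty\lesssim1,\qquad\Big|\int b_B\,dm\Big|\gtrsim m(B).
\]
Then $T$ is bounded on $L^2(m)$, with a norm controlled by the implicit constants. It is then also bounded on $L^2(\omega m)$ for each $A_2$ weight $\omega$, with a norm that depends in addition on the $A_2$ constant \cite{AV14}.

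\begin{proposition}\label{P:Tb}
In a normal chart, suppose that $m(B(p,r))\le ar^n$ for all $p$ and $r$. Then $m(B(p,r))\gtrsim r^n$ for $r\lesssim1$. If $d\mu/dm$ is an $A_2$ weight, then $\|\bm L\|_{L^2(\mu)}\lesssim1$. The constants may depend on $a$ and on the $A_2$ constant.
\end{proposition}

\begin{proof}
Take a chart adapted to $(p,r)$. Lemma \ref{L:Kernel}(b), \eqref{E:Reproduce} and summation over dyadic annuli give
\begin{equation}\label{E:Cancel}
\int_{d(p,y)\ge r}\frac{\sigma(y)}{\Phi(p,y)^n}=\gamma_0^{-n}\Big(1-\int_{B(p,r)}\frac{\sigma}{\lambda^{*n}}\Big)+O(1)=O(1).
\end{equation}
The same bound holds with the arguments of $\Phi$ exchanged.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $T_\varepsilon$ be the operator with kernel $(1-\chi(d/\varepsilon))\Phi^{-n}$ with respect to $m$. By \eqref{E:Holder}, these kernels satisfy the standard estimates uniformly in $\varepsilon$. Write $\sigma=bm$, so that $|b|=1$. By \eqref{E:Cancel}, $T_\varepsilon b$ and $T_\varepsilon^tb$ are uniformly bounded.

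Given $B=B(p,s)$, take a chart adapted to $(p,r)$ with $r=s/\Lambda$, and put
\[
f=\chi\big(d(p,\cdot)/s\big)\Big(\frac{r^2}{\lambda\lambda^*}\Big)^n .
\]
By \eqref{E:Reproduce}, the integral of $(r^2/\lambda\lambda^*)^n\sigma$ over $\cs$ has modulus $\approx r^n$. The region $d(p,\cdot)\ge s/2$ contributes $O(\Lambda^{-n}r^n)$. Fixing $\Lambda$ large, we get $|\int f\sigma|\gtrsim s^n$. Since $|f|\lesssim1$, this proves $m(B)\gtrsim s^n$.

Lemma \ref{L:Kernel} shows that $|f(x)-f(y)|\lesssim(d(x,y)/s)^\delta$. To estimate $T_\varepsilon(bf)(x)$, split the integral at $d(x,y)=s$. The outer part is bounded because $m(B)\lesssim s^n$. In the inner part write $f(y)=(f(y)-f(x))+f(x)$. The first term is handled by H\"older continuity and the second by \eqref{E:Cancel}. Thus $T_\varepsilon(bf)$ is bounded, and so is $T^t_\varepsilon(bf)$ by the same argument.

Christ's theorem applies with $b_B=bf$, and the $T_\varepsilon$ are uniformly bounded on $L^2(\mu)$. For smooth $g$, \eqref{E:Boundary} gives
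\[
\bm Lg=g+\lim_{\varepsilon\to0}\big(T_\varepsilon(bg)-g\,T_\varepsilon b\big),
\]
and Fatou's lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:Main}}
\emph{(iii) implies (i).} By Cauchy--Schwarz, $m(B)^2\le\mu(B)\mu^\dagger(B)\le M_3r^{2n}$. The lower bound in Proposition \ref{P:Tb} then gives $\mu(B)\mu^\dagger(B)\lesssim m(B)^2$. This is the $A_2$ condition for $d\mu/dm$, so the proposition gives (i).

\emph{(ii) implies (iii).} Lemma \ref{L:Local} gives $\beta(\cs)\le k(n,M_2)<1$. In any normal chart, $|1-z\cdot w_0|\lesssim1$ on $\cs$ for all $w_0\in\Omega^*$. Taking $z_0=0$ in (ii) therefore gives $\mu(\cs)\mu^\dagger(\cs)\lesssim M_2^2$. Apply this in a chart adapted to $(p,r)$. By \eqref{E:A}, \eqref{E:Mass} and \eqref{E:Adapted},
\[
r^{-2n}\mu(B(p,r))\,\mu^\dagger(B(p,r))\lesssim\wt\mu(\cs)\,\wt\mu^\dagger(\cs)\lesssim M_2^2 .
\]

\emph{(i) implies (ii).} Again $\beta(\cs)\le k(n,M_1)<1$. By Theorem \ref{T:Geometry}(b) and \eqref{E:Mass}, it suffices to bound $X=\mu(\cs)\mu^\dagger(\cs)$ in an arbitrary normal chart. Note that $1\le m(\cs)\le X^{1/2}$.

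Let $E,F\subset\cs$ be far apart and of Euclidean diameter at most a small constant $c_0$. By Theorem \ref{T:Geometry}(c), $\Phi^{-n}$ is nearly constant on $E\times F$. The function $f=\bar b\,(dm/d\mu)\mathbf 1_F$ has $\|f\|^2_{L^2(\mu)}=\mu^\dagger(F)$, and $|\bm Lf|\gtrsim\mu^\dagger(F)$ on $E$. Hence
\[
\mu(E)\,\mu^\dagger(F)\lesssim M_1^2 .
\]
Cover $\cs$ by boundedly many sets of diameter $c_0$. Two of them, $E$ and $E'$, satisfy $\mu(E)\gtrsim\mu(\cs)$ and $\mu^\dagger(E')\gtrsim\mu^\dagger(\cs)$. Choose $p$ far from both, and let $F$ consist of the points of $\cs$ within distance $c_0/2$ of $p$. Then
\begin{equation}\label{E:Absorb}
X\,m(F)^2\lesssim\mu(E)\mu^\dagger(F)\cdot\mu(F)\mu^\dagger(E')\lesssim M_1^4 .
\end{equation}
Now use \eqref{E:Reproduce} with $j=2n$, for a chart adapted to $(p,r)$:
\[
r^{-2n}\lesssim\int(r+d(p,\cdot))^{-3n}\,dm\lesssim r^{-3n}m(F)+X^{1/2}.
\]
Choosing $r^{-2n}=CX^{1/2}$ with $C$ large gives $m(F)\gtrsim r^n\approx X^{-1/4}$. By \eqref{E:Absorb}, $X\lesssim M_1^8$. \qed

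\section{Hypersurfaces with small invariant}\label{S:Small}

In this section $k\le\frac12$, and we use the constants belonging to $k=\frac12$. They depend only on $n$.

\subsection{Nearly spherical charts}
Call a chart \emph{$\varepsilon$-spherical} if $(1-\varepsilon)\mathbb B\subset\Omega\subset(1+\varepsilon)\mathbb B$. For small $\varepsilon$ such a chart is normal. Also $|w-\bar z|^2=|z|^2+|w|^2-2\lesssim\varepsilon$ on $\cs$, so
\begin{equation}\label{E:Hermitian}
\Phi(x,y)=\overline{\Phi(y,x)}+O(\sqrt\varepsilon).
\end{equation}
The use of an extremal ellipsoid in the next proof follows Arocha, Bracho and Montejano \cite{ABM}.

\begin{lemma}\label{L:Flat}
Given $\varepsilon>0$, if $\beta(\cs)$ is small enough in terms of $n$ and $\varepsilon$, then every point of $\Omega$ is the origin of an $\varepsilon$-spherical chart.
\end{lemma}

\begin{proof}
Consider domains $\Omega_j$ with $\beta\to0$, in normal charts at the given points. Pass to a subsequence so that $\overline\Omega_j$ has a Hausdorff limit $E$. Let $\mathcal E$ be a complex affine image of $\overline{\mathbb B}$ that contains $E$ and has least volume, and put $\Gamma=E\cap\dee\mathcal E$.

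The set $\Gamma$ lies in no complex hyperplane $\{h=0\}$. Otherwise we could add $t(|h|^2-c)$, with $c$ and then $t$ small, to the quadratic defining function of $\mathcal E$. This would give a smaller ellipsoid containing $E$.

Let a line $\ell$ contain two points of $\Gamma$. Approximate them by points of $\Omega_j$. By (Q4), the sections through the approximating points subconverge to a round disc in $\mathcal E\cap\ell$. The closure of this disc contains two boundary points of $\mathcal E\cap\ell$, so it is all of $\mathcal E\cap\ell$. In particular $\dee\mathcal E\cap\ell\subset\Gamma$.

Send a point of $\Gamma$ to infinity, so that $\dee\mathcal E$ becomes $\im z_n=|z'|^2$. Then $\Gamma$ is the full preimage of a closed set $\Gamma'\subset\C^{n-1}$. With any two points, $\Gamma'$ contains every circle through them in their complex line, and hence that line. So $\Gamma'$ is a complex affine subspace. It cannot be proper, and therefore $\Gamma=\dee\mathcal E$.

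Suppose that points outside $\Omega_j$ accumulate in the interior of $\mathcal E$. Then hyperplanes missing $\Omega_j$ subconverge to a hyperplane through an interior point. This contradicts the convergence of sections along a line transverse to the hyperplane at that point. So $\Omega_j$ converges to $\mathcal E$ both from inside and from outside. Finally, apply a projective map that fixes the origin and takes $\mathcal E$ to $\overline{\mathbb B}$.
\end{proof}

\subsection{Three integral identities}
Let $dS$ be surface measure, divided by the area of the unit sphere. Define functions $u$, $\tau$ and $\Pi$ on $\cs$ by
\[
u=\frac{\dee\rho\cdot z}{|\dee\rho\cdot z|},\qquad e^\tau m=\frac{dS}{|w|},\qquad\Pi=\prod_{j<n}(1-\beta_j^2).
\]
When $|\dee\rho|=1$ we have $m=\det(\Lev)|w|^ndS$. So Fefferman's measure $\det(\Lev)^{1/(n+1)}dS$ is a constant multiple of $e^{n\tau/(n+1)}m$. The preferred measure differs from it by a power of $\Pi$; see \cite{Bar16}.

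Let $V$ and $V^*$ be the volumes of $\Omega$ and $\Omega^*$, divided by that of $\mathbb B$. We claim that
\begin{equation}\label{E:Identities}
\int u^{-n}\,dm=1,\qquad\int ue^{\tau}\,dm=V,\qquad\Big|\int ue^{-\tau}\Pi\,dm\Big|=V^* .
\end{equation}
The first identity is Leray's formula. The second is the divergence theorem, because $u/|w|=z\cdot\dee\rho/|\dee\rho|$.

The third is the second applied to $\Omega^*$. The real tangent spaces of $\cs$ and $\cs^*$ are given by $\re(u\,w\cdot dz)=0$ and $\re(u^*z\cdot dw)=0$, and $z\cdot dw=-w\cdot dz$. So $u^*=\pm u$, with a constant sign. It remains to check that $e^{\tau+\tau^*}=\Pi$. This is invariant under linear maps, so at a given point we may assume that $z=w=(0,\dots,0,1)$, $|\dee\rho|=1$, $\Lev=|v|^2$ and $Q=\sum\beta_jv_j^2$. Then $\tau=0$ and $dw_n=-dz_n$, and $dw$ acts on $H_p$ by $v_j\mapsto\bar u(\bar v_j+\beta_jv_j)$. So $w$ multiplies area by $\Pi$, as required.

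We also need the transformation laws of $u$ and $\tau$. The measure $dS/|w|$ is, up to a constant, the volume element divided by the normal component of $|\alpha|$. The volume element is multiplied by a constant times $|\lambda|^{-2n-2}$ under a change of chart. With $\omega=\lambda/\overline{\lambda^*}$, \eqref{E:Law} gives
\begin{equation}\label{E:utau}
\wt u=\text{const}\cdot u\,\omega/|\omega|,\qquad\wt\tau=\tau-(n+1)\log|\omega|+\text{const}.
\end{equation}

\subsection{Proof of Theorem \ref{T:Small}}
For a hypersurface in a normal chart, let
\[
\mathsf a=\sup_{p,r}r^{-n}m(B(p,r)),
\]
and let $\mathsf b$ be the BMO seminorm of the pair $(u,\tau)$ with respect to $m$ and the balls $B(p,r)$. Fix $a_0=a_0(n)$ large.

\begin{lemma}\label{L:Improve}
For every sufficiently small $\eta>0$ there are $\varepsilon,k_n>0$ with the following property. If $\beta(\cs)\le k_n$, the chart is $\varepsilon$-spherical, $\mathsf a\le2a_0$ and $\mathsf b\le\eta$, then $\mathsf a\le a_0$ and $\mathsf b\le\eta^{4/3}$.
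\end{lemma}

\begin{proof}
Take $k_n\le\varepsilon$ small enough for Lemma \ref{L:Flat}. Below, $o(1)$ tends to $0$ with $\varepsilon$, uniformly in $\cs$, $p$ and $r$. By Proposition \ref{P:Tb}, $m(B(p,r))\approx r^n$.

Fix $B=B(p,r)$ and an $\varepsilon$-spherical chart adapted to $(p,r)$. Let $\mathbb E$ denote the average with respect to $\wt m$. By \eqref{E:Adapted},
\begin{equation}\label{E:Weight}
\wt m\approx r^n(r+d(p,\cdot))^{-2n}m,\qquad|\omega|\approx1 .
\end{equation}
The first of these estimates has constants independent of $a_0$.

We first show that $\omega$ is nearly constant near $p$. For $x\in B(p,\Lambda r)$, choose $y$ far from both $x$ and $p$. Then $\wt d(x,y)\gtrsim1/\Lambda$. By \eqref{E:Law} and \eqref{E:Hermitian},
\[
\omega(x)\cdot\frac{\bar\kappa\,\lambda^*(y)}{\kappa\,\overline{\lambda(y)}}=\frac{\Phi(x,y)}{\overline{\Phi(y,x)}}\cdot\frac{\overline{\wt\Phi(y,x)}}{\wt\Phi(x,y)}=1+O(\Lambda\sqrt\varepsilon).
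\]
The same holds with $p$ in place of $x$. Thus $\omega/\omega(p)=1+o(1)$ on $B(p,\Lambda r)$ for each fixed $\Lambda$. The complement of that ball has $\wt m$-measure $O(\Lambda^{-n})$.

The John--Nirenberg inequality \cite{CW77} bounds the $m$-average of
\[
\big(|\tau-\tau_B|^3+|u-u_B|^3\big)e^{2|\tau-\tau_B|}
\]
over $B(p,2^jr)$ by $C\eta^3(1+j)^3e^{Cj\eta}$, and that of $e^{2|\tau-\tau_B|}$ by $Ce^{Cj\eta}$. Here $\tau_B$ and $u_B$ are the means over $B$, and $1-|u_B|\le\eta$. Sum these bounds with the weights $2^{-nj}$ from \eqref{E:Weight}, and use \eqref{E:utau}. We find that $\wt\tau=c_1+f$ and $\wt u=e^{i(c_2+g)}$, where $c_1,c_2$ are real constants, $|g|\le\pi$, and
\[
\mathcal R:=\mathbb E\big(|f|^3e^{|f|}+|g|^3\big)\lesssim\eta^3+o(1).
\]

For $h=\pm f+ig$ and for $h=-ing$, Taylor's formula gives
\[
\log|\mathbb Ee^h|=\re\Big(\mathbb Eh+\tfrac12\big(\mathbb Eh^2-(\mathbb Eh)^2\big)\Big)+O(\mathcal R).
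\]
Apply this to the identities \eqref{E:Identities} in the new chart, using $\Pi=1+O(\varepsilon)$:
\begin{align*}
0&=\log\wt m(\cs)-\tfrac{n^2}2\Var g+O(\mathcal R),\\
\log(\wt V\wt V^*)&=2\log\wt m(\cs)+\Var f-\Var g+O(\mathcal R+\varepsilon).
\end{align*}
Since the chart is $\varepsilon$-spherical, $\log(\wt V\wt V^*)=O(\varepsilon)$. Eliminating $\wt m(\cs)$ gives
\begin{equation}\label{E:Variance}
\Var f+(n^2-1)\Var g\lesssim\eta^3+o(1).
\end{equation}
As $n\ge2$, both variances are small. It follows that $\wt m(\cs)\le2$, and then $m(B)\le a_0r^n$ by \eqref{E:Weight}. On $B$ we have $\wt m\approx m/m(B)$ and $\omega/\omega(p)=1+o(1)$. So \eqref{E:utau} and \eqref{E:Variance} bound the mean oscillation of $(u,\tau)$ on $B$ by $C\eta^{3/2}+o(1)$. This is at most $\eta^{4/3}$ if $\eta$ and then $\varepsilon$ are small.
\end{proof}

Now let $\beta(\cs)\le k_n$, and pass to an $\varepsilon$-spherical chart with the same origin. Proposition \ref{P:Deform} joins the unit sphere to $\cs$ by a compact family $\cs_t$ of $\varepsilon$-spherical hypersurfaces with $\beta\le k_n$. The conclusion of Lemma \ref{L:Improve} holds for the sphere, where $\mathsf b=0$. We claim that if it holds for $\cs_t$, then the hypotheses of the lemma hold for $\cs_{t'}$ whenever $|t-t'|$ is below a fixed positive number.

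Consider first balls of radius $r\le r_1$, where $r_1$ is small and depends on the family. The oscillation of $(u,\tau)$ on these balls is small by uniform continuity. Also $r^{-n}m(B(p,r))$ is close to its value in the model of Section \ref{SS:Model}, which is at most a dimensional constant because $\beta\le\frac12$. For $r\ge r_1$, identify the hypersurfaces by a continuous family of diffeomorphisms. Then $d$, $u$, $\tau$ and the density of $m$ are uniformly continuous in $t$. So a ball for $t'$ lies between two concentric balls for $t$ of nearly the same radius. This gives $\mathsf a\le2a_0$ and $\mathsf b\le C\eta^{4/3}+\eta/2\le\eta$ for $\cs_{t'}$, proving the claim.

After finitely many steps we obtain $\mathsf a\le a_0$ and $\mathsf b\le\eta$ for $\cs$. By the John--Nirenberg inequality, $e^{s\tau}$ is an $A_2$ weight with a dimensional constant for $0\le s\le1$. Proposition \ref{P:Tb} now bounds $\bm L$ on $L^2(e^{s\tau}m)$. The value $s=n/(n+1)$ gives Fefferman's measure and the preferred measure, for which the norm does not depend on the chart. The value $s=1$ gives surface measure, and Remark \ref{R:Origin} with \eqref{E:utau} returns us to the original chart. \qed

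\appendix

\section{Constructing hypersurfaces of large area}

We prove Theorem \ref{T:Large} by alternating two local modifications. The first gains area. The second restores the shape on most of the hypersurface, by corrugations in the manner of Nash \cite{Nash54}.

Normalize $|\nabla\rho|=1$ on $\cs$, and let $\mathrm{II}$ be the real Hessian of $\rho$ on $H_p$. Its \emph{distortion} is
\[
\mathcal D(p)=\max_v\frac{\mathrm{II}(v)}{\mathrm{II}(iv)}=\frac{1+\beta_1}{1-\beta_1}.
\]
Each modification is a smooth normal graph of arbitrarily small height. It is supported in a given open set $U\subset\cs$, and it keeps $\mathrm{II}$ positive definite.

\begin{lemma}\label{L:Wrinkle}
There is $c=c(n)>0$ such that, if $\mathcal D<2$ on $U$, some modification multiplies the area of $U$ by at least $1+2c$ and leaves $\mathcal D<3$ there.
\end{lemma}

\begin{proof}
At $p\in U$ use the coordinates of Section \ref{SS:Model}, with $z_n$ a unit coordinate orthogonal to $H_p$. Fix a real smooth function $h$ with compact support in $\{|z'|<1,|s|<1\}$ and $h_s\not\equiv0$. Take it so small in $C^2$ that the graph of $\psi+h$ has $\mathcal D<5/2$ whenever $\beta_1\le1/3$.

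On the box $\{|z'|\le t,|s|\le t^2\}$, add $t^2h(z'/t,s/t^2)$ to the function whose graph is $\cs$. For small $t$ the new piece is a normal graph over the same box. It has $\mathcal D<3$, by the affine invariance of $\mathcal D$. Its slope is $O(t)$ along $H_p$ and $h_s+O(t)$ in the $s$ direction. So the area of the box is multiplied by a factor tending to the mean of $\sqrt{1+h_s^2}$, which we call $1+3c$.

The boxes are comparable to the balls $B(p,t^2)$, for which surface measure is doubling. Here the constants may depend on $\cs$. By Vitali's covering theorem, finitely many disjoint small boxes in $U$ fill as large a proportion of $U$ as we wish.
\end{proof}

\begin{lemma}\label{L:Restore}
Let $N\ge4n$, and suppose that $\mathcal D<3$ on $U$. Some modification leaves $\mathcal D\le4N$ on all of $U$, and makes $\mathcal D<2$ on an open subset whose area is at least $1-4n/N$ times the original area of $U$.
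\end{lemma}

\begin{proof}
The form $\mathrm{II}_0(v)=\frac14(\mathrm{II}(v)+\mathrm{II}(iv))$ is Hermitian, and $\mathrm{II}_0<\mathrm{II}<3\,\mathrm{II}_0$ on $U$. At $p\in U$ write
\[
\mathrm{II}-\mathrm{II}_0=\sum_{j=1}^{2n-2}\xi_j^2\quad\text{on }H_p,
\]
where the $\xi_j$ are real linear forms on $\C^n$ that do not vanish identically on $H_p$. Let $g$ be smooth and periodic, with $-1\le g''\le N$ and $g''=-1$ on intervals filling a proportion at least $1-2/N$ of the period. Let $0\le\chi\le1$ be a cutoff supported near $p$, and replace $\rho$ by
\[
\rho+t^2\chi\sum_jg(\xi_j/t).
\]
As $t\to0$ the new hypersurface converges to $\cs$ in $C^1$. Near $p$ its form $\mathrm{II}$ is
\[
\mathrm{II}_0+\sum_j\big(1+\chi\,g''(\xi_j/t)\big)\xi_j^2,
\]
up to an error that is as small as we wish when the support of $\chi$ and then $t$ are small. This expression lies between $\mathrm{II}_0$ and $(2N+3)\mathrm{II}_0$, up to the same error, so $\mathcal D\le4N$.

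Where $\chi=1$ and all $g''(\xi_j/t)=-1$, we have $\mathcal D<2$. Each $\xi_j$ has no critical point on $\cs$ near $p$. By the coarea formula, this set asymptotically fills a proportion at least $1-(4n-4)/N$ of $\{\chi=1\}$. To finish, use finitely many cutoffs with small disjoint supports in $U$, equal to $1$ on nearly all of $U$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Large}}
Choose $N$ with $(1+2c)(1-4n/N)\ge1+c$, and put $k=(4N-1)/(4N+1)$. Start with a small cap about $(1,0,\dots,0)$ on the unit sphere. Apply Lemmas \ref{L:Wrinkle} and \ref{L:Restore}, then repeat on the resulting open set where $\mathcal D<2$. Keep the total displacement below $\varepsilon$, which we may assume small.

Every hypersurface obtained is strongly $\C$-convex with $\beta\le k$. After $j$ rounds, the modified cap has area at least $(1+c)^j$ times the initial area. Now fix a nonzero smooth $f\ge0$ supported in a small cap about $(-1,0,\dots,0)$. The sphere is unchanged there, so the norm of $f$ does not depend on $j$, and $|\bm Lf|$ has a fixed positive lower bound on the modified cap. Hence $\|\bm L\|^2\gtrsim(1+c)^j$ for surface measure. \qed

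\end{document}
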